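\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\tE{\operatorname{\widetilde{\mathbb E}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\diag{\operatorname{diag}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\XX{\mathbf X}
\newcommand\YY{\mathbf Y}
\newcommand\cK{\mathcal K}
\newcommand\cR{\mathcal R}
\newcommand\cC{\mathcal C}
\newcommand\tK{\widetilde K}
\newcommand\tB{\widetilde B}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
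\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\Pto{\overset{\mathrm{P}}{\longrightarrow}}

\title{Breaking High-Dimensional Records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the law of the number of Pareto records broken by the $n$th of a sequence of independent uniform observations in the $d$-dimensional cube, as $d\to\infty$ and uniformly in~$n$. Given that it is positive, this number is asymptotically Sibuya distributed. The index depends only on $(\ln n)/d$ and has a phase transition at $d=2\ln n$. The same law governs the empirical frequencies in a single long trial. If $n\to\infty$ first, then the index is $1/e$, a new record breaks some record with probability asymptotic to $C d^{-1/(2e)}e^{-d/e}$ for an explicit~$C$, and the laws for successive dimensions increase in convex order.
\end{abstract}

\maketitle

\section{Introduction and main results}
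\label{S:intro}

When a multivariate record is set, how many records does it break? In dimension~$2$, Fill~\cite{Fill21} proved that the answer is asymptotically Geometric$(1/2)$ on $\{0,1,\dots\}$. This paper gives an explicit answer in high dimensions, for all sample sizes at once. We first fix notation and recall the definitions of~\cite{Fill21}.

For $x,z\in(0,1)^d$, let $x\prec z$ (or $z\succ x$) mean that $x_j<z_j$ for every~$j$; we then say that $x$ is \emph{below}~$z$ and $z$ is \emph{above}~$x$. The set of points below~$z$ has volume $|z|:=z_1\cdots z_d$, which we also call the \emph{volume of~$z$}. The coordinatewise minimum is $x\wedge z$, total variation distance is $\dtv$, and $G_\alpha$ denotes a Gamma$(\alpha,1)$ variable independent of everything else. The observations $\XX^{(1)},\XX^{(2)},\dots$ are independent and uniform in $(0,1)^d$. Any other distribution with independent continuous coordinates gives the same record counts.

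\begin{definition}
(a)~For $i\le n$, the observation $\XX^{(i)}$ is a \emph{current record} at time~$n$ if none of the first~$n$ observations is below it.

(b)~The observation $\XX^{(n)}$ \emph{sets a record} if it is a current record at time~$n$. It \emph{breaks} those current records at time $n-1$ that are above it.

(c)~If $\XX^{(n)}$ sets a record, $K_n$ is the number of records it breaks. Otherwise it breaks none, and $K_n:=-1$. We put $K_n^+:=\max\{K_n,0\}$.
\end{definition}

Fill and Naiman~\cite[Sec.~2.2]{FN} asked what replaces the Geometric law when $d\ge3$. Their simulations suggested that the fraction of records that break some record tends to~$0$ as $d\to\infty$, perhaps being equal to $1/d$. They had no conjecture for the fraction that break exactly~$k$. Fill~\cite[Thm.~1.3]{Fill23} then proved for each fixed~$d$ that
\begin{equation}
\label{Kd}
K_n\text{, given }K_n\ge0\text{, converges in law as }n\to\infty\text{ to a variable }\cK(d),
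\end{equation}
which he described as a functional of a Poisson process. He also showed that $\P(\cK(d)\ge1)=\exp[-\Theta(d)]$. This left open both the exponential rate and the number of records that fall when any do.

The answer involves the \emph{Sibuya$(\kappa)$ distribution}~\cite{Sibuya}, $0<\kappa\le1$. This is the law on $\{1,2,\dots\}$ with generating function $1-(1-t)^\kappa$. It gives to $\{k,k+1,\dots\}$ the mass
\[
s_\kappa(k):=\prod_{j=1}^{k-1}\Bigl(1-\frac{\kappa}{j}\Bigr).
\]
For $\kappa=1$ it is the unit mass at~$1$. For $\kappa<1$ it has infinite mean, since $s_\kappa(k)=\Gamma(k-\kappa)/[\Gamma(k)\Gamma(1-\kappa)]$ is of order $k^{-\kappa}$.

To specify the index, for $\kappa>0$ and $\tau<1$ put $\theta:=\tau/\kappa$ and
\begin{equation}
\label{M}
M(\kappa,\tau):=\int_0^\infty e^{-y}\Bigl(\int_0^y e^{\theta u}\dd u\Bigr)^{\kappa}\dd y,
\qquad \Lambda:=\ln M.
\end{equation}
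A closed form is given at~\eqref{closed}. For $\frac12<\beta<\infty$, let $(\kappa(\beta),\tau(\beta))$ be the point minimizing $\Lambda(\kappa,\tau)-\beta\tau$. Set
\[
\kappa(\beta):=1\quad\text{for }0\le\beta\le\tfrac12,\qquad \kappa(\infty):=1/e.
\]
By Lemma~\ref{L:saddle}, $\kappa(\cdot)$ is well defined and continuous on $[0,\infty]$, and $\kappa(\beta)<1$ exactly when $\beta>\frac12$. Table~\ref{Table1} lists some values. Our main result is the following.

\begin{theorem}
\label{T:main}
Let $d\to\infty$, and let $n=n(d)\ge2$ satisfy $(\ln n)/d\to\beta\in[0,\infty]$. Then $K_n$, given $K_n\ge1$, converges in law to {\rm Sibuya}$(\kappa(\beta))$.
\end{theorem}

Since $[0,\infty]$ is compact, an equivalent statement is
\begin{equation}
\label{uniform}
\sup_{n\ge2}\ \dtv\Bigl(\mathcal L(K_n\mid K_n\ge1),\ \mathrm{Sibuya}\bigl(\kappa(d^{-1}\ln n)\bigr)\Bigr)\to0
\quad\text{as }d\to\infty.
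\end{equation}
So records fall one at a time when $d\ge2\ln n$, and in batches with a power-law tail when $d/\ln n$ is bounded above by a constant less than~$2$. In the latter regime, Theorem~\ref{T:tail} gives the unconditional probabilities $\P(K_n\ge k)$ up to a factor $1+o(1)$. Because the theorems allow $n$ to be arbitrarily large, they apply to the laws in~\eqref{Kd}. We can also order those laws exactly.

\begin{theorem}
\label{T:Kd}
{\rm (i)} As $d\to\infty$, the variable $\cK(d)$, given $\cK(d)\ge1$, converges in law to {\rm Sibuya}$(1/e)$, and
\[
\P(\cK(d)\ge1)\sim\Gamma(1-1/e)\left[\frac{e\,\Gamma(1+e)}{\sqrt{2\pi d}}\right]^{1/e}e^{-d/e}.
\]

{\rm (ii)} Fix $0<c<1$. Uniformly for $1\le k\le e^{cd}$, with $\kappa:=k^{1/d}/e$,
\begin{equation}
\label{Kdtail}
\P(\cK(d)\ge k)\sim\frac{k^\kappa\,\Gamma(k-\kappa)}{\Gamma(k)}
\left[\frac{\Gamma(1+1/\kappa)}{\kappa\sqrt{2\pi d}}\right]^{\kappa}e^{-\kappa d}.
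\end{equation}

{\rm (iii)} For every $d\ge1$ and every convex~$f$ we have $\E f(\cK(d))\le\E f(\cK(d+1))$. In particular, $\P(\cK(d)=0)$ is nondecreasing in~$d$.
\end{theorem}

As stressed in~\cite[Sec.~4]{Fill21}, a simulation displays empirical frequencies rather than the law of a single~$K_n$. Let
\[
R_{n,k}:=\#\{j\le n:K_j=k\},\qquad B_{n,k}:=\#\{j\le n:K_j\ge k\}.
\]
Since $\E B_{n,1}\le\binom n2 2^{-d}$, a law of large numbers can be expected only if $n^22^{-d}\to\infty$. That condition turns out to suffice.

\begin{theorem}
\label{T:GC}
In the setting of Theorem~\ref{T:main}, suppose that $n^22^{-d}\to\infty$. Then $B_{n,1}/\E B_{n,1}\Pto1$ and, with $\kappa=\kappa(\beta)$,
\[
\sum_{k\ge1}\left|\frac{R_{n,k}}{B_{n,1}}-\bigl[s_\kappa(k)-s_\kappa(k+1)\bigr]\right|\Pto0.
\]
\end{theorem}

\begin{table}[t]
\begin{tabular}{c|cccccc}
$\beta$&$\le0.50$&$0.59$&$0.73$&$1.28$&$1.87$&$\infty$\\ \hline
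$\kappa(\beta)$&$1$&$0.64$&$0.46$&$0.36$&$0.35$&$0.37$
\end{tabular}
\medskip
\caption{Rounded values of the Sibuya index. They are not used in the proofs.}
\label{Table1}
\end{table}

The proofs are arranged as follows. Section~\ref{S:Poisson} shows that $K_n^+$ is nearly Poisson with the random mean
\begin{equation}
\label{lambda}
\lambda_n:=n\int_{z\succ\XX^{(n)}}e^{-n|z|}\dd z.
\end{equation}
Section~\ref{S:saddle} studies~$\Lambda$. The key observation, in Section~\ref{S:lambda}, is that $\P(\lambda_n>t)$ is jointly log-concave in $(\ln t,\ln n)$. This turns a central limit theorem into sharp tail asymptotics, with no upper restriction on~$n$. Theorems \ref{T:main}, \ref{T:Kd}, and~\ref{T:GC} are then proved in Sections \ref{S:tail}, \ref{S:Kd}, and~\ref{S:GC}.

The number $1/e$ has a simple heuristic explanation. For very large~$n$, a new record has volume less than $e^{-L}/n$ with probability about $e^{-L}$, and about $L^{d-1}/(d-1)!$ current records lie above a point of that volume. This count passes~$1$ near $L=d/e$, where its logarithm has slope about~$e$.

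Earlier work in growing dimension concerns the total number of current records. Hwang~\cite{Hwang} found its mean, and Jacobovic and Zuk~\cite{JZ} studied the transition at $d=\ln n$. Ilienko and Jin~\cite{IJ} used the Stein--Chen method to prove a Poisson limit for the number of other points when $n^22^{-d}$ converges. Bhattacharjee, Ilienko, Jin, and Molchanov~\cite{BIJM} proved Gaussian and stable limits in lower dimensions. The integral~\eqref{lambda} appears in~\cite{BM} and~\cite{BIJM}, where its moments are estimated. Exponential tilting as a route to sharp tails goes back to Cram\'er and to Bahadur and Ranga Rao~\cite{BR}. Passing from central to local limit theorems by log-concavity is familiar from Bender~\cite{Bender}.

From here on, asymptotics refer to $d\to\infty$ (possibly along a subsequence) unless we say otherwise, and $n,k,\kappa,\tau$ may depend on~$d$. Integrals in~$z$ are over subsets of $(0,1)^d$ unless otherwise indicated. We set
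\[
T:=d^2,\qquad \delta:=e^{-d/25}.
\]

\section{Reduction to a mixed Poisson distribution}
\label{S:Poisson}

\subsection{Crude bounds}
For $n\ge2$ put
\begin{align*}
m_n&:=\E K_n^+=\int(n-1)|z|(1-|z|)^{n-2}\dd z,\\
b_n&:=\int_{n|z|>T}n|z|\,e^{-n|z|/2}\dd z.
\end{align*}
Let $\tK_n$ count the records~$z$ broken at time~$n$ that satisfy $n|z|\le T$. For $d\ge2$ we have
\begin{equation}
\label{truncation}
\P(\tK_n\ne K_n^+)\le\E(K_n^+-\tK_n)\le b_n,
\end{equation}
because $n|z|>T$ forces $n-2\ge n/2$.

\begin{lemma}
\label{L:crude}
The following hold for all $n\ge2$.
\begin{enumerate}
\item[(i)] The sum of $n|z|$ over the records~$z$ broken at time~$n$ has mean at most $2m_n$.
\item[(ii)] $\frac13 2^{-d}m_n\le\P(K_n\ge1)\le m_n\le(n-1)2^{-d}$.
\item[(iii)] If $d$ exceeds an absolute constant, then $b_n\le e^{-d^2/3}\P(K_n\ge1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The volume of a uniform point has the nonincreasing density $(-\ln v)^{d-1}/(d-1)!$. Hence, if $Z$ has density proportional to $|z|(1-|z|)^{n-2}$, then $|Z|$ is stochastically smaller than Beta$(2,n-1)$. It follows that $\E n|Z|\le2$, which is~(i), and that $\E[(n-2)|Z|/(1-|Z|)]\le2$.

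In~(ii) only the first inequality needs proof. Let $N$ count the records~$z$ broken at time~$n$ with $z\prec2\XX^{(n)}$, so that $\E N=2^{-d}m_n$. Suppose that $\XX^{(n)}=x$ and that $\XX^{(1)}=z$ is counted. Then each of the other $n-2$ observations lies between $x$ and $2x$ with conditional probability at most $|x|/(1-|z|)\le|z|/(1-|z|)$. Thus $\E N(N-1)\le2\E N$, and $\P(N\ge1)\ge(\E N)^2/\E N^2\ge\frac13\E N$.

For~(iii) we may assume $n>T$. If $f$ is the nonincreasing density of $n|\XX^{(1)}|$, then
\[
b_n\le f(T)\int_T^\infty ve^{-v/2}\dd v,\qquad
m_n\ge f(T)\int_0^1v\,(1-n^{-1})^{n-1}\dd v\ge\frac{f(T)}{2e}.
\]
Now apply~(ii).
\end{proof}

\subsection{The current records are locally Poisson}
Define the distance $D(z,z'):=\sum_j|\ln z_j-\ln z'_j|$. We shall use the identity
\begin{equation}
\label{overlap}
|z\wedge z'|=\sqrt{|z|\,|z'|}\;e^{-D(z,z')/2}
\end{equation}
and the formula for the volume of an $\ell^1$-ball,
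\begin{equation}
\label{ball}
\int_{D(z,z')\le r}\frac{\mathrm d z'}{|z'|}\le\frac{(2r)^d}{d!}\le\Bigl(\frac{2er}{d}\Bigr)^d.
\end{equation}
The next result makes no assumption on the shape of the set~$A$.

\begin{proposition}
\label{P:local}
Suppose that $d$ exceeds an absolute constant and $n\ge e^{d/4}$. Let $A$ be a Borel subset of $\{z:n|z|\le T\}$, let $N$ be the number of current records in~$A$ at time~$n$, and let $a:=\E N$. Then
\[
\dtv(\mathcal L(N),\mathrm{Poisson}(a))\le\delta a,\qquad \Var N\le2a+\delta a^2.
\]
\end{proposition}

\begin{proof}
Assume $a>0$. The measure $\mu(\mathrm dz):=\one(z\in A)\,n(1-|z|)^{n-1}\dd z$ has mass~$a$. Take $Z$ with law $\mu/a$, independent of the sample. Replace $\XX^{(n)}$ by~$Z$, and move each other observation that is below~$Z$ to an independent uniform point not below~$Z$. The new sample has the law of the old one conditioned on $\XX^{(n)}$ being counted by~$N$. So, if $N'$ is the number of indices $i<n$ counted in the new sample, then $N'+1$ has the size-biased law of~$N$. Therefore $\Var N=a+a\E(N'-N)$, and the Stein--Chen bound \cite[Thm.~1.B]{BHJ} reads
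\[
\dtv(\mathcal L(N),\mathrm{Poisson}(a))\le\min\{1,a\}\E|N-N'|.
\]
It thus suffices to prove
\begin{equation}
\label{coupling}
\E|N-N'|=\E(N'-N)+2\E(N-N')^+\le\tfrac12\delta(1+a).
\end{equation}

Call $z,z'\in A$ \emph{close} if $D(z,z')\le d/6$, and put $\rho:=Te^{-d/12}$. By~\eqref{ball} and $e/3<e^{-1/12}$, the points of~$A$ close to a given point have Lebesgue measure at most $\rho/n$. By~\eqref{overlap}, $n|z\wedge z'|\le\rho$ whenever $z,z'\in A$ are not close.

First,
\[
\E(N'\mid Z=z)\le\frac{n}{1-|z|}\int_A\bigl(1-|z'|+|z\wedge z'|\bigr)^{n-2}\dd z'.
\]
The points close to~$z$ contribute at most $2\rho$. For the others, the integrand is at most $e^{2\rho}(1-|z'|)^{n-2}$. Hence
\begin{equation}
\label{gain}
\E(N'-N)\le2\rho+O(\rho+T/n)\,a.
\end{equation}

Next, an index~$i$ counted by~$N$ can fail to be counted by~$N'$ in only three ways.
\begin{enumerate}
\item[(a)] $i=n$. This contributes $a/n$ in expectation.
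\item[(b)] A moved point lands below $\XX^{(i)}$. Given that $i$ is counted by~$N$, any other point is moved with probability at most $2T/n$, and it then lands below $\XX^{(i)}$ with probability at most $2T/n$. This contributes at most $4aT^2/n$.
\item[(c)] $\XX^{(i)}$ is above or below~$Z$. This contributes at most $2I/a$, where $I:=\int\mu\{z:z\succ x\}\,\mu(\mathrm dx)$.
\end{enumerate}
By the Cauchy--Schwarz inequality, and then by separating close pairs from the rest,
\[
I^2\le a\int\mu\{z:z\succ x\}^2\,\mu(\mathrm dx)
\le a\iint n|z\wedge z'|\,\mu(\mathrm dz)\,\mu(\mathrm dz')
\le a^2\rho\,(T+a).
\]
Thus $\E(N-N')^+=O(Te^{-d/24})(1+a)$. Together with~\eqref{gain}, this gives~\eqref{coupling}.
\end{proof}

\subsection{The mixed Poisson approximation, with error bound}
Let $d$ be large and $n\ge e^{d/3}$. Given $\XX^{(n)}$, Proposition~\ref{P:local} applies to $\tK_n$, with sample size $n-1$ and $A=\{z\succ\XX^{(n)}:n|z|\le T\}$. Let $a_n:=\E(\tK_n\mid\XX^{(n)})$, and let $\tilde\lambda_n\le\lambda_n$ be the part of~\eqref{lambda} that comes from~$A$. Comparing integrands gives
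\begin{equation}
\label{an}
a_n=[1+O(T^2/n)]\,\tilde\lambda_n,\qquad \E(\lambda_n-\tilde\lambda_n)\le b_n.
\end{equation}

\begin{corollary}
\label{C:mixed}
For large~$d$, all $n\ge e^{d/3}$, and all $k\ge1$,
\[
\bigl|\P(K_n\ge k)-\P(\lambda_n>G_k)\bigr|\le2b_n+\E\min\{1,3\delta\lambda_n\}.
\]
\end{corollary}

\begin{proof}
A Poisson$(\lambda)$ variable is at least~$k$ with probability $\P(G_k<\lambda)$. Two Poisson laws differ in total variation by at most the difference of their means. So, given $\XX^{(n)}$, the law of $\tK_n$ is within
\[
\min\{1,\delta a_n+|a_n-\tilde\lambda_n|\}+(\lambda_n-\tilde\lambda_n)
\]
of Poisson$(\lambda_n)$. Take expectations and use \eqref{truncation} and~\eqref{an}.
\end{proof}

\section{The saddle point}
\label{S:saddle}

A beta integral evaluates~\eqref{M}. With $w:=1/|\theta|$,
\begin{equation}
\label{closed}
M(\kappa,\tau)=\Gamma(1+\kappa)\times
\begin{cases}
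w^\kappa\,\Gamma(w-\kappa)/\Gamma(w)&\text{if }\tau>0,\\
1&\text{if }\tau=0,\\
w^\kappa\,\Gamma(1+w)/\Gamma(1+w+\kappa)&\text{if }\tau<0.
\end{cases}
\end{equation}

We also need a probabilistic description. Let $h(y):=\ln\int_0^ye^{\theta u}\dd u$, and let primes on~$h$ denote derivatives \emph{with respect to~$\theta$}. Then $h'(y)$ and $h''(y)$ are the mean and variance of the density $e^{\theta u-h(y)}$ on $(0,y)$. Put $\eta:=h-\theta h'$; this is the entropy of that density, and it is even in~$\theta$. For $\theta>0$,
\begin{equation}
\label{hformulas}
\begin{gathered}
h'(y)=y-\frac1\theta+\frac{y}{e^{\theta y}-1},\qquad
h''(y)=\frac1{\theta^2}-\frac{y^2e^{\theta y}}{(e^{\theta y}-1)^2},\\
\eta(y)=1-\ln\theta+\ln(1-e^{-\theta y})-\frac{\theta y}{e^{\theta y}-1}.
\end{gathered}
\end{equation}

Write $\tE$ and $\widetilde{\Cov}$ for expectation and covariance when $Y$ has the \emph{tilted density} $e^{-y+\kappa h(y)}/M$ on $(0,\infty)$, and put $\sigma^2:=\tE h''(Y)$. Differentiation under the integral sign gives
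\begin{align}
\label{gradient}
(\Lambda_\kappa,\Lambda_\tau)&=\tE\bigl(\eta(Y),h'(Y)\bigr),\\
\label{Hessian}
\nabla^2\Lambda&=\widetilde{\Cov}\bigl(\eta(Y),h'(Y)\bigr)
+\frac{\sigma^2}{\kappa}\begin{pmatrix}\theta^2&-\theta\\-\theta&1\end{pmatrix},
\end{align}
where the first term in~\eqref{Hessian} is a $2\times2$ covariance matrix. The second quadratic form vanishes only in the direction $(1,\theta)$, where the first equals the variance of $h(Y)$, which is positive. So $\nabla^2\Lambda$ is positive definite. Set
\[
\eps:=1-\tau,\qquad \Sigma:=\diag(1,\eps)\,\nabla^2\Lambda\,\diag(1,\eps).
\]

\begin{definition}
A sequence $(\kappa,\tau)$ in $(0,1)\times(-\infty,1)$, indexed by~$d$, is \emph{admissible} if it converges to a point $(\kappa_0,\tau_0)$ with $0<\kappa_0<1$ and $-\kappa_0<\tau_0\le1$.
\end{definition}

The boundary value $\tau_0=1$ corresponds to $\beta=\infty$.

\begin{lemma}
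\label{L:moments}
{\rm (i)} As $\eps\to0$, uniformly for $\kappa$ in compact subsets of $(0,\infty)$,
\begin{gather*}
M=\theta^{-\kappa}\eps^{-1}[1+O(\eps)],\qquad
\Lambda_\kappa=1-\ln\theta+O(\eps),\qquad \Lambda_\tau=\eps^{-1}+O(1),\\
\sigma^2=\theta^{-2}+O(\eps),\qquad \Sigma=\diag(1/\kappa,1)+o(1).
\end{gather*}

{\rm (ii)} Along an admissible sequence, $\sigma^2$ has a positive limit and $\Sigma$ has a positive definite limit. Moreover, $\eta(Y)$, $\eps h'(Y)$, and $h''(Y)$ have bounded third absolute moments under the tilted law.
\end{lemma}

\begin{proof}
For $\theta>0$ we have $e^{-y+\kappa h(y)}=\theta^{-\kappa}e^{-\eps y}(1-e^{-\theta y})^\kappa$. In the setting of~(i), for each fixed $j\ge0$,
\[
\int_0^\infty y^je^{-\eps y}(1-e^{-\theta y})^\kappa\dd y=j!\,\eps^{-j-1}+O(1).
\]
This gives $M$ and the moments of~$Y$, and it shows that the tilted density is uniformly $O(\eps)$. By~\eqref{hformulas}, $h'(y)-y$ is bounded, while $h''-\theta^{-2}$ and $\eta-1+\ln\theta$ are bounded in $L^p(0,\infty)$ for each $1\le p<\infty$. Part~(i) now follows from \eqref{gradient}--\eqref{Hessian}, and so does (ii) when $\tau_0=1$. When $\tau_0<1$, part~(ii) holds by continuity.
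\end{proof}

\begin{lemma}
\label{L:saddle}
{\rm (i)} We have $\nabla\Lambda(1,-1)=(0,\frac12)$. For $0<\kappa<1$ we have $\Lambda_\kappa(\kappa,-\kappa)<0$ and $\Lambda_\tau(\kappa,-\kappa)<\frac12$.

{\rm (ii)} For $\frac12\le\beta<\infty$, the equation $\nabla\Lambda=(0,\beta)$ has a unique solution $(\kappa(\beta),\tau(\beta))$. This solution is continuous in~$\beta$ and tends to $(1/e,1)$ as $\beta\to\infty$. For $\beta>\frac12$ it satisfies $\kappa(\beta)<1$ and $\tau(\beta)>-\kappa(\beta)$.
\end{lemma}

\begin{proof}
Let $\psi:=\Gamma'/\Gamma$. From~\eqref{closed} we get $\Lambda(1,\tau)=-\ln(1-\tau)$ and, with $w=1/|\tau|$,
\[
\Lambda_\kappa(1,\tau)=\psi(2)+
\begin{cases}
\ln w-\psi(w)&\text{if }\tau>0,\\
0&\text{if }\tau=0,\\
\ln w-\psi(1+w)&\text{if }\tau<0.
\end{cases}
\]
Recall that $\psi(2)>0$, that $\ln w>\psi(w)$, and that $\ln w-\psi(1+w)$ is strictly increasing. Hence $\nabla\Lambda(1,-1)=(0,\frac12)$, and $\Lambda_\kappa(1,\tau)>0$ for $|\tau|<1$.

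For $\theta=-1$, the functions $h$, $h'$, and $\eta$ are strictly increasing in~$y$. So along the line $\tau=-\kappa$ the tilted law increases strictly with~$\kappa$ in the likelihood ratio order, and both components of~\eqref{gradient} increase strictly. This proves~(i).

Now fix $|\tau|<1$. The strictly increasing function $\Lambda_\kappa(\cdot,\tau)$ takes a negative value in each of three cases:
\begin{itemize}
\item at $\kappa=-\tau$ if $\tau<0$, by~(i);
\item at small~$\kappa$ if $\tau=0$, since it then equals $\psi(1+\kappa)$;
\item at $\kappa=\tau/e$ if $\tau>0$, since $\eta<1-\ln\theta$.
\end{itemize}
It therefore has a unique zero $\kappa_*(\tau)$, and $\max\{-\tau,\tau/e\}<\kappa_*(\tau)<1$. With $\kappa_*(-1)=1$, the implicit function theorem shows that $\kappa_*$ is smooth on $[-1,1)$. It also shows that $\Lambda_\tau(\kappa_*(\tau),\tau)$ has derivative $\det(\nabla^2\Lambda)/\Lambda_{\kappa\kappa}>0$. Finally, as $\tau\uparrow1$, Lemma~\ref{L:moments}(i) gives $\Lambda_\tau\to\infty$ and $\theta\to e$ along this curve. Part~(ii) follows, with uniqueness a consequence of strict convexity.
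\end{proof}

\section{The probability that $\lambda_n>t$}
\label{S:lambda}

Let $g(t):=\exp(t-e^t)$. For $\ell\in\mathbb R$ and $y\in(0,\infty)^d$ define
\[
\lambda(\ell,y):=\int_{0\prec u\prec y}g(\ell-u_1-\dots-u_d)\dd u.
\]
The substitution $z_j=e^{-u_j}$ shows that $\lambda_n=\lambda(\ln n,\YY)$, where the coordinates $Y_j:=-\ln X^{(n)}_j$ of $\YY$ are independent Exponential$(1)$ variables. Put
\[
F(s,\ell):=\P\bigl(\lambda(\ell,\YY)>e^s\bigr).
\]

We use three known facts.
\begin{enumerate}
\item[(L1)] Integrating out some of the variables of a log-concave function leaves a log-concave function (Pr\'ekopa~\cite{Prekopa}).
\item[(L2)] If log-concave densities $f_j$ on a fixed Euclidean space converge weakly to a nondegenerate normal density~$f$, then $\sup_te^{\|t\|}|f_j(t)-f(t)|\to0$ (Cule and Samworth~\cite[Prop.~2]{CS}).
\item[(L3)] Every log-concave density on $\mathbb R$ with mean~$0$ and variance~$1$ is bounded by $Ce^{-c|t|}$, for absolute constants $C,c>0$ (see, e.g., \cite{KS}).
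\end{enumerate}

\begin{lemma}
\label{L:logconcave}
The function $F$ is log-concave on $\mathbb R^2$.
\end{lemma}

\begin{proof}
The function $\one(0\prec u\prec y)\,g(\ell-\sum u_j)$ is log-concave in $(\ell,y,u)$, so $\lambda$ is log-concave by~(L1). The set $\{(s,\ell,y):y\succ0,\ \ln\lambda(\ell,y)>s\}$ is therefore convex. Multiply its indicator by $e^{-\sum y_j}$ and apply (L1) again.
\end{proof}

In the notation of Section~\ref{S:saddle}, define
\begin{equation}
\label{Cd}
C_d:=\frac{\Gamma(1+\theta)^\kappa\,(2\pi\sigma^2d)^{(1-\kappa)/2}}
{2\pi\kappa^{3/2}\,d\,\sqrt{\det\nabla^2\Lambda}}\;M^d
\end{equation}
and the row vector
\[
\xi=\xi(s,\ell):=d^{-1/2}\bigl(s-d\Lambda_\kappa,\ \eps(\ell-d\Lambda_\tau)\bigr).
\]

\begin{proposition}
\label{P:LLT}
Along an admissible sequence, uniformly in $(s,\ell)\in\mathbb R^2$,
\[
e^{\kappa s+\tau\ell}F(s,\ell)=C_d\left[\exp\bigl(-\tfrac12\,\xi\,\Sigma^{-1}\xi^{\top}\bigr)+o(1)\right].
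\]
\end{proposition}

\begin{proof}
We show that the left side, normalized to be a density in~$\xi$, has a normal weak limit. Then (L2) will finish the proof.
\smallskip

\emph{Step 1: Tilting.} For large~$d$ we have $\theta>-1$. Given~$y$, let $U_1,\dots,U_d$ be independent, with $U_j$ having density $e^{\theta u-h(y_j)}$ on $(0,y_j)$. The variable $\ln G_{1+\theta}$ has density $e^{\theta t}g(t)/\Gamma(1+\theta)$. So the density $p_y$ of $\sum U_j+\ln G_{1+\theta}$ is log-concave and satisfies
\begin{equation}
\label{convolution}
e^{\theta\ell}\lambda(\ell,y)=\Gamma(1+\theta)\,e^{\sum h(y_j)}\,p_y(\ell).
\end{equation}

Let $f$ be bounded and continuous on $\mathbb R^2$, and set
\[
I(f):=\iint f(\xi(s,\ell))\,\kappa e^{\kappa s+\tau\ell}F(s,\ell)\dd s\dd\ell.
\]
Put $S(\ell):=\ln\lambda(\ell,\YY)-G_1/\kappa$. Integrating first in~$s$ and then using~\eqref{convolution}, we obtain
\begin{align*}
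I(f)&=\E\int e^{\tau\ell}\lambda(\ell,\YY)^\kappa f\bigl(\xi(S(\ell),\ell)\bigr)\dd\ell\\
&=\Gamma(1+\theta)^\kappa M^d\;\tE\int p_{\YY}(\ell)^\kappa f\bigl(\xi(S(\ell),\ell)\bigr)\dd\ell,
\end{align*}
where under $\tE$ the $Y_j$ are independent with the tilted density. Substitute $\ell=\ell_t:=\sum h'(Y_j)+\sigma\sqrt d\,t$, and write $q(t):=\sigma\sqrt d\,p_{\YY}(\ell_t)$ and $\xi_t:=\xi(S(\ell_t),\ell_t)$. Then
\begin{equation}
\label{If}
I(f)=\Gamma(1+\theta)^\kappa M^d(\sigma^2d)^{(1-\kappa)/2}\;\tE\int q(t)^\kappa f(\xi_t)\dd t.
\end{equation}

\emph{Step 2: The random density~$q$.} Let $\varphi$ be the standard normal density. We claim that
\begin{equation}
\label{qphi}
\tE\int|q(t)^\kappa-\varphi(t)^\kappa|\dd t\to0.
\end{equation}
By Lemma~\ref{L:moments}(ii), under the tilted law
\begin{equation}
\label{Lyapunov}
d^{-1}\sum h''(Y_j)-\sigma^2\to0,\qquad d^{-3/2}\sum h''(Y_j)^{3/2}\to0
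\end{equation}
in probability. By~(L3), the third absolute central moment of $U_j$ is $O(h''(y_j)^{3/2})$. Also, $\ln G_{1+\theta}$ has bounded second moment. So for any deterministic sequence of values of $\YY$ satisfying~\eqref{Lyapunov}, Lyapunov's theorem gives $q\to\varphi$ weakly, and (L2) gives $\sup_te^{|t|}|q(t)-\varphi(t)|\to0$. Since $|q^\kappa-\varphi^\kappa|\le|q-\varphi|^\kappa$, the integral in~\eqref{qphi} tends to~$0$ in probability.

The variance of~$q$ is $V:=[\sum h''(Y_j)+O(1)]/(\sigma^2d)$, which has bounded mean. By~(L3), $\int q^\kappa=O(V^{(1-\kappa)/2})$. The integral in~\eqref{qphi} is thus bounded in $L^2$, and \eqref{qphi} follows.
\smallskip

\emph{Step 3: The weak limit.} Fix~$t$. Since $q(t)\to\varphi(t)$ in probability, \eqref{convolution} gives
\[
S(\ell_t)=\sum\eta(Y_j)-\theta\sigma\sqrt d\,t+O_{\mathrm P}(\ln d).
\]
Hence
\[
\xi_t=d^{-1/2}\sum_{j=1}^d\bigl(\eta(Y_j)-\Lambda_\kappa,\ \eps[h'(Y_j)-\Lambda_\tau]\bigr)
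+\sigma t\,(-\theta,\eps)+o_{\mathrm P}(1).
\]
The summands are centered by~\eqref{gradient}, and the central limit theorem applies to them by Lemma~\ref{L:moments}(ii). Moreover, $\varphi^\kappa$ is $(2\pi)^{(1-\kappa)/2}\kappa^{-1/2}$ times the $N(0,1/\kappa)$ density. Averaging over~$t$ with that density adds $(\sigma^2/\kappa)(-\theta,\eps)^\top(-\theta,\eps)$ to the covariance matrix. By~\eqref{Hessian}, the total is~$\Sigma$.

Let $\mathcal N$ be centered normal with covariance $\lim\Sigma$. From \eqref{If}, \eqref{qphi}, and dominated convergence in~$t$,
\[
I(1)\sim\Gamma(1+\theta)^\kappa M^d(2\pi\sigma^2d)^{(1-\kappa)/2}\kappa^{-1/2},
\qquad \frac{I(f)}{I(1)}\to\E f(\mathcal N).
\]
Thus $(d/\eps)\,\kappa e^{\kappa s+\tau\ell}F(s,\ell)/I(1)$, as a function of~$\xi$, is a probability density converging weakly to that of~$\mathcal N$. It is log-concave by Lemma~\ref{L:logconcave}, so the convergence is uniform by~(L2). Since $\det\Sigma=\eps^2\det\nabla^2\Lambda$, this is the assertion.
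\end{proof}

\section{The probability that $K_n\ge k$}
\label{S:tail}

\subsection{Sharp asymptotics}

\begin{theorem}
\label{T:tail}
Let $(\kappa,\tau)$ be admissible. Suppose that $n\ge e^{d/3}$ and $k\ge1$ satisfy
\[
\ln k-d\Lambda_\kappa=o(\sqrt d),\qquad \eps\,(\ln n-d\Lambda_\tau)=o(\sqrt d).
\]
Then, with $C_d$ as in~\eqref{Cd},
\[
\P(K_n\ge k)\sim\frac{\Gamma(k-\kappa)}{\Gamma(k)}\,C_d\,n^{-\tau}.
\]
\end{theorem}

\begin{proof}
Put $c:=C_dn^{-\tau}$. Proposition~\ref{P:LLT} gives, for large~$d$,
\begin{equation}
\label{upper}
\P(\lambda_n>t)\le2c\,t^{-\kappa}\quad\text{for all }t>0,
\end{equation}
and also
\begin{equation}
\label{power}
\P(\lambda_n>tk)\sim c\,(tk)^{-\kappa}\quad\text{locally uniformly in }t\in(0,\infty).
\end{equation}
Since $\kappa$ is bounded away from~$1$, integrating~\eqref{upper} yields
\begin{equation}
\label{min}
\E\min\{1,v\lambda_n\}=O(c\,v^\kappa)\quad\text{uniformly in }v>0.
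\end{equation}
Corollary~\ref{C:mixed} now shows that $\P(K_n\ge1)\le O(c)+2b_n$. By Lemma~\ref{L:crude}(iii) and $\ln k=O(d)$, we conclude that
\begin{equation}
\label{bsmall}
b_n=O(e^{-d^2/3}c)=o(c\,k^{-\kappa}).
\end{equation}

By passing to subsequences, we may assume that $k$ is constant or that $k\to\infty$. If $k$ is constant, the error in Corollary~\ref{C:mixed} is $o(c)$ by \eqref{min} and~\eqref{bsmall}. By \eqref{upper}, \eqref{power}, and dominated convergence,
\[
\P(\lambda_n>G_k)\sim c\E G_k^{-\kappa}=c\,\Gamma(k-\kappa)/\Gamma(k),
\]
as required.

Suppose that $k\to\infty$, and fix $0<\zeta<1$. By~\eqref{an}, $\P(\lambda_n-\tilde\lambda_n>1)\le b_n$. It follows from \eqref{an} and~\eqref{bsmall} that \eqref{power} also holds with $a_n$ in place of~$\lambda_n$. Apply Chebyshev's inequality given $\XX^{(n)}$, using the variance bound $2a_n+\delta a_n^2$ of Proposition~\ref{P:local}. Uniformly on $\{a_n>(1+\zeta)k\}$, the conditional probability that $\tK_n\ge k$ is $1-o(1)$. On $\{a_n\le(1-\zeta)k\}$ it is at most
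\[
\frac{2a_n+\delta a_n^2}{\zeta^2k^2}\le o(1)\min\{1,\lambda_n/k\},
\]
and this bound has mean $o(ck^{-\kappa})$ by~\eqref{min}. Hence
\[
(1+\zeta)^{-\kappa}-o(1)\le\frac{\P(\tK_n\ge k)}{c\,k^{-\kappa}}\le(1-\zeta)^{-\kappa}+o(1).
\]
Let $\zeta\downarrow0$, and use \eqref{truncation}, \eqref{bsmall}, and $\Gamma(k-\kappa)/\Gamma(k)\sim k^{-\kappa}$.
\end{proof}

We now prove Theorem~\ref{T:main} in three cases.

\subsection{The case $\beta>1/2$}
Put $\beta_d:=(\ln n)/d$ and $(\kappa,\tau):=(\kappa(\beta_d),\tau(\beta_d))$. By Lemma~\ref{L:saddle}(ii) this sequence is admissible, even if $\beta=\infty$, and $\kappa\to\kappa(\beta)$. Theorem~\ref{T:tail} applies to every fixed~$k$. It gives
\begin{equation}
\label{super}
\P(K_n\ge1)\sim\Gamma(1-\kappa)\,C_d\,n^{-\tau}
\end{equation}
and $\P(K_n\ge k\mid K_n\ge1)\to s_{\kappa(\beta)}(k)$.

\subsection{The case $\beta<1/2$}
Condition on $\XX^{(n)}\prec\XX^{(1)}$, an event of probability $2^{-d}$. The coordinates of $\XX^{(1)}$ are then independent with density $2v$ on $(0,1)$, and so are those of $(1,\dots,1)-\XX^{(n)}$. Note that $\int_0^12v\ln v\dd v=-\frac12$. So the regions below $\XX^{(1)}$ and above $\XX^{(n)}$ both have volume $e^{-d/2+o_{\mathrm P}(d)}=o_{\mathrm P}(1/n)$.

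With probability $1-o(1)$, these regions contain none of the other $n-2$ observations. In that event $\XX^{(n)}$ breaks $\XX^{(1)}$ and nothing else. Summing over the $n-1$ possible broken records and using Lemma~\ref{L:crude}(ii), we find
\begin{equation}
\label{sub}
\P(K_n=1)\sim\P(K_n\ge1)\sim(n-1)2^{-d}.
\end{equation}

\subsection{The case $\beta=1/2$}
Fix $0<\alpha<\kappa<1$. By Lemmas \ref{L:saddle}(i) and~\ref{L:moments}(i), there is $\tau_0\in(-\kappa,1)$ with $\Lambda_\tau(\kappa,\tau_0)=\frac12$. Strict convexity gives
\[
0<[\nabla\Lambda(\kappa,\tau_0)-\nabla\Lambda(1,-1)]\cdot(\kappa-1,\tau_0+1)
=(\kappa-1)\Lambda_\kappa(\kappa,\tau_0),
\]
so $\Lambda_\kappa(\kappa,\tau_0)<0$. Choose $\tau\to\tau_0$ with $d\Lambda_\tau(\kappa,\tau)=\ln n$. Then $s_0:=d\Lambda_\kappa(\kappa,\tau)\to-\infty$, and Proposition~\ref{P:LLT} gives
\[
F(s_0+1,\ln n)/F(s_0,\ln n)\to e^{-\kappa}<e^{-\alpha}.
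\]
Write $Q(t):=\P(\lambda_n>t)$ and $t_0:=e^{s_0+1}\to0$. By Lemma~\ref{L:logconcave}, for large~$d$ the function $t^\alpha Q(t)$ is nonincreasing on $[t_0,\infty)$.

This has two consequences. First,
\begin{align*}
\E\min\{1,3\delta\lambda_n\}&=3\delta\int_0^{1/(3\delta)}Q(t)\dd t\\
&\le3\delta\int_0^1Q(t)\dd t+O(\delta^\alpha)\,Q(1)=o\bigl(\P(\lambda_n>G_1)\bigr),
\end{align*}
because $Q(1)\le\int_0^1Q(t)\dd t\le e\P(\lambda_n>G_1)$.

Second, $\P(\lambda_n>G_2)/\P(\lambda_n>G_1)$ is the mean of the density proportional to $e^{-t}Q(t)$. Conditioning on $t>t_0$ can only increase this mean. By comparison of likelihood ratios, the conditional mean is at most
\[
\E(G_{1-\alpha}\mid G_{1-\alpha}>t_0)\to1-\alpha.
\]

Corollary~\ref{C:mixed} and Lemma~\ref{L:crude}(iii) now give $\limsup\P(K_n\ge2\mid K_n\ge1)\le1-\alpha$. Since $\alpha<1$ is arbitrary, the proof of Theorem~\ref{T:main} is complete.\qed

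\section{The laws of $\cK(d)$}
\label{S:Kd}

This section proves Theorem~\ref{T:Kd}.

\subsection{Asymptotics}
Part~(i) is the case of fixed~$k$ in part~(ii), because then $\kappa\to1/e$ and $k^\kappa e^{-\kappa d}\sim e^{-d/e}$. For~(ii) it suffices to consider sequences $k=k(d)$ along which $\kappa=k^{1/d}/e\in[e^{-1},e^{c-1}]$ converges.

For fixed~$d$ it is classical~\cite{BS} that $\P(K_n\ge0)\sim n^{-1}(\ln n)^{d-1}/(d-1)!$ as $n\to\infty$. Using this and~\eqref{Kd}, choose $n=n(d)$ so large that the following three conditions hold:
\begin{gather}
\notag
\eps:=d/\ln n\le d^{-2},\qquad
\bigl|\P(K_n\ge k\mid K_n\ge0)-\P(\cK(d)\ge k)\bigr|\le e^{-d^2},\\
\label{pn}
\P(K_n\ge0)\sim\frac{(\ln n)^{d-1}}{n\,(d-1)!}\sim\frac{e^d\,\eps^{1-d}}{n\sqrt{2\pi d}}.
\end{gather}
Take $\tau:=1-\eps$, so that $(\kappa,\tau)$ is admissible and $n^{-\tau}=e^d/n$. Lemma~\ref{L:moments}(i) gives $d\Lambda_\kappa=\ln k+o(1)$ and $\eps(\ln n-d\Lambda_\tau)=o(1)$. Hence Theorem~\ref{T:tail} applies. The same lemma gives
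\[
M^d\sim\kappa^{\kappa d}\eps^{-d}=k^\kappa e^{-\kappa d}\eps^{-d},\qquad
\sigma^2\sim\kappa^2,\qquad \det\nabla^2\Lambda\sim\kappa^{-1}\eps^{-2}.
\]
Therefore
\[
C_dn^{-\tau}\sim k^\kappa e^{-\kappa d}\left[\frac{\Gamma(1+1/\kappa)}{\kappa\sqrt{2\pi d}}\right]^\kappa
\frac{e^d\,\eps^{1-d}}{n\sqrt{2\pi d}}.
\]
Dividing the conclusion of Theorem~\ref{T:tail} by~\eqref{pn} yields~\eqref{Kdtail}.\qed

\subsection{Monotonicity in the dimension}
Here $d$ is fixed, and we display it as a superscript. Part~(iii) comes from an inequality for finite~$n$. Its proof starts with the usual device of sorting by one coordinate.

\begin{proposition}
\label{P:convex}
For all integers $d,n\ge1$ and $k\ge0$,
\[
\E\bigl(K_n^{(d+1)}-k\bigr)^+\ge\frac1n\sum_{j=1}^n\E\bigl(K_j^{(d)}-k\bigr)^+,
\]
with equality if $k=0$.
\end{proposition}

\begin{proof}
In dimension $d+1$, sort the first $n-1$ observations by increasing last coordinate. Let $Z_1,\dots,Z_{n-1}$ be their projections on the first~$d$ coordinates. Let $X$ be the projection of the $n$th observation, and let $J$ be the rank of its last coordinate among all~$n$. These variables are independent, the projections are uniform, and $J$ is uniform on $\{1,\dots,n\}$.

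Let $\cR$ be the set of $i\le n-1$ such that $Z_i\succ X$ and $Z_i$ sets a record in the sequence $(Z_j)$. The $n$th observation breaks exactly the observations indexed by $\cR\cap[J,n-1]$. For $i\in\cR$, let $\pi(i)$ be the element of $\cR$ that comes $k$ places before~$i$, or $0$ if there is none. Summing over the values of~$J$ gives
\[
n\E\bigl(K_n^{(d+1)}-k\bigr)^+
=\E\sum_{j=1}^n\bigl(\#(\cR\cap[j,n-1])-k\bigr)^+=\E\sum_{i\in\cR}\pi(i).
\]
Indeed, both sums equal the sum of all but the $k$ largest elements of~$\cR$.

Let $\cC_i\subseteq\cR$ index the points above~$X$ that are current records of $(Z_j)$ at time~$i$. Then $\#\cC_i$ has the law of $(K^{(d)}_{i+1})^+$, and $i\in\cR$ if and only if $i\in\cC_i$. Given $\#\cC_i=m>k$, exchangeability makes $\cC_i$ a uniform $m$-subset of $\{1,\dots,i\}$. It contains~$i$ with probability $m/i$. In that event its $(m-k)$th smallest element has mean $i(m-k)/m$, and this element is at most $\pi(i)$. Hence
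\[
\E[\pi(i);\,i\in\cR]\ge\E(\#\cC_i-k)^+=\E\bigl(K^{(d)}_{i+1}-k\bigr)^+,
\]
with equality if $k=0$. Sum over $i\le n-1$, noting that $K_1^{(d)}=0$.
\end{proof}

Subtracting the inequality for~$k$ from the equality for~$0$ gives
\[
\E\min\{(K_n^{(d+1)})^+,k\}\le\frac1n\sum_{j=1}^n\E\min\{(K_j^{(d)})^+,k\}.
\]
The same sorting shows that $\P(K_n^{(d+1)}\ge0)=n^{-1}\sum_{j\le n}\P(K_j^{(d)}\ge0)$, and the last sum diverges as $n\to\infty$. Divide, let $n\to\infty$, and use~\eqref{Kd} to obtain
\begin{equation}
\label{minorder}
\E\min\{\cK(d+1),k\}\le\E\min\{\cK(d),k\}\quad\text{for all integers }k\ge0.
\end{equation}

It remains to check that the means agree. By \cite[Thm.~1.3$'$]{Fill23}, $\cK(d)$ is the number of minimal points above $x=(G_1^{1/d},\dots,G_1^{1/d})$ in a unit-rate Poisson process on $\{z\in(0,\infty)^d:z\not\prec x\}$. Mecke's formula and a rescaling give
\[
\E\cK(d)=\int_0^\infty\!\int_{(1,\infty)^d}v\,e^{-v|z|}\dd z\dd v=\int_{(1,\infty)^d}|z|^{-2}\dd z=1.
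\]
For nonnegative integer variables with equal means, \eqref{minorder} is equivalent to the convex order. The case $k=1$ is the assertion about $\P(\cK(d)=0)$.\qed

\section{The empirical distribution}
\label{S:GC}

Assume the hypotheses of Theorem~\ref{T:GC}, and put $\nu:=\E B_{n,1}$. We show that
\begin{equation}
\label{LLN}
B_{n,k}/\nu\Pto s_{\kappa(\beta)}(k)\quad\text{for each fixed }k\ge1.
\end{equation}
The theorem then follows from Scheff\'e's lemma.

\subsection{Expectations}
If $\beta<\frac12$, then \eqref{sub} holds uniformly over the times $2,\dots,n$, so $\nu\sim\binom n22^{-d}\to\infty$. If $\beta\ge\frac12$, the times up to $e^{2d/5}$ already show that $\nu$ grows at least exponentially in~$d$.

\begin{lemma}
\label{L:means}
For each fixed $k\ge1$ we have $\E B_{n,k}/\nu\to s_{\kappa(\beta)}(k)$.
\end{lemma}

\begin{proof}
For $\beta\le\frac12$ this is immediate from~\eqref{uniform}. Suppose that $\beta>\frac12$. For $\frac12\le\gamma<\infty$ define
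\[
\Phi(\gamma):=\gamma+\Lambda(\kappa(\gamma),\tau(\gamma))-\gamma\,\tau(\gamma).
\]
Then $\Phi(\frac12)=1-\ln2$ and $\Phi'(\gamma)=1-\tau(\gamma)>0$.

Let $(\ln j)/d\to\gamma<\infty$. If $\gamma>\frac12$, then $j\P(K_j\ge1)=e^{d\Phi(\gamma)+o(d)}$ by~\eqref{super}. If $\gamma\le\frac12$, then $j\P(K_j\ge1)\le j^22^{-d}\le e^{d\Phi(1/2)+o(d)}$. Consequently, for fixed $\gamma\in(\frac12,\infty)$,
\[
\sum_{j\le e^{\gamma d}}\P(K_j\ge1)=e^{d\Phi(\gamma)+o(d)}.
\]
Here the upper bound uses $\sum_{j\le e^{\gamma d}}j^{-1}=O(d)$, and the lower bound uses the terms with $j\ge e^{\gamma d}/2$. Since $\Phi$ is strictly increasing, for each $\gamma<\beta$ the times $j\le e^{\gamma d}$ contribute $o(\nu)$ to~$\nu$. Apply \eqref{uniform} to the remaining times, and let $\gamma\uparrow\beta$.
\end{proof}

\subsection{The variance calculation}
Let $\tB_k:=\#\{j\le n:\tK_j\ge k\}$. By \eqref{truncation} and Lemma~\ref{L:crude}(iii), $\E|B_{n,k}-\tB_k|=o(\nu)$. So the next lemma, together with Chebyshev's inequality, completes the proof of~\eqref{LLN}.

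\begin{lemma}
For each fixed $k\ge1$ we have $\Var\tB_k=o(\nu^2)$.
\end{lemma}

\begin{proof}
Let $\tB_k^{(i)}$ be the same count computed with $\XX^{(i)}$ erased, the other observations keeping their time labels. Put $\Delta_i:=\tB_k-\tB_k^{(i)}$. Since $\tB_k^{(i)}$ does not depend on $\XX^{(i)}$, the Efron--Stein inequality \cite[Thm.~3.1]{BLM} gives
\[
\Var\tB_k\le\sum_{i=1}^n\E\Delta_i^2.
\]

One observation breaks an earlier one exactly when it is the first term of the whole sequence lying below that earlier one. So restoring $\XX^{(i)}$ creates no new breaking among the other observations. It cancels the breaking of~$z$ exactly when $\XX^{(i)}\prec z$ and $\XX^{(i)}$ arrives before the breaker of~$z$.

It follows that
\[
\Delta_i^+\le\one(\tK_i\ge k)+\one\bigl(\XX^{(i)}\text{ is counted by some }\tK_j\text{ that equals }k\bigr).
\]
Hence $\sum_i\E(\Delta_i^+)^2\le2(k+1)\nu=o(\nu^2)$.

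For the negative parts, renumber the unerased observations $1,\dots,n-1$. For this renumbered sequence, let $W$ be the set of pairs $(z,j)$ such that $j|z|\le T$ and $z$ is among the $k$ records of smallest volume broken at time~$j$ (taking all of them if there are fewer than~$k$). If an observation is counted by $\tB_k^{(i)}$, then the $k$ smallest records it breaks all appear in~$W$. If it is not counted by $\tB_k$, then one of these breakings is canceled. Therefore
\[
\Delta_i^-\le\sum_{(z,j)\in W}\one(i\le j,\ \XX^{(i)}\prec z).
\]
The set~$W$ is independent of $\XX^{(i)}$, and its law does not depend on~$i$. Thus
\begin{equation}
\label{double}
\sum_{i=1}^n\E(\Delta_i^-)^2\le\E\sum_{(z,j),(z',j')\in W}\min\{j,j'\}\,|z\wedge z'|,
\end{equation}
where we may now form $W$ from $\XX^{(1)},\dots,\XX^{(n-1)}$, so that $\#W\le k\tB_1$. By~\eqref{overlap}, each summand is at most $Te^{-D(z,z')/2}$. Put $r:=d/100$, and split~\eqref{double} into three parts.
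\smallskip

\emph{Terms with $z=z'$.} By Lemma~\ref{L:crude}(i), these contribute at most
\[
\min\Bigl\{kT\nu,\ 2\sum_{j=2}^nm_j\Bigr\}.
\]
If $\beta\ge\frac12$, the first bound is $o(\nu^2)$. If $\beta<\frac12$, the second is $O(\nu)=o(\nu^2)$.
\smallskip

\emph{Terms with $0<D(z,z')\le r$.} By~\eqref{ball}, the points within distance~$r$ of~$z$ have Lebesgue measure at most $|z|e^r(2er/d)^d\le16^{-d}|z|$. So the expected number of earlier observations within distance~$r$ of a record set at time~$j$ is at most
\[
\int(j-1)\,16^{-d}|z|\,(1-|z|)^{j-2}\dd z=16^{-d}m_j.
\]
By Lemma~\ref{L:crude}(ii), these terms contribute at most $6T8^{-d}\nu=o(\nu)$.
\smallskip

\emph{Terms with $D(z,z')>r$.} These contribute at most $k^2Te^{-r/2}\E\tB_1^2$.
\smallskip

Altogether, $\Var\tB_k\le o(\nu^2)+o(1)(\nu^2+\Var\tB_1)$. Taking $k=1$ gives $\Var\tB_1=o(\nu^2)$, and the general case follows.
\end{proof}

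\section{Conjectures}
\label{S:more}

Our results do not give a closed form for the law of $\cK(d)$ at any fixed $d\ge3$. We end with two questions that may be more accessible. The first would remove the restriction $c<1$ from Theorem~\ref{T:Kd}(ii); a proof would presumably need higher moments in Proposition~\ref{P:local}.

\begin{conj}
Formula~\eqref{Kdtail} holds uniformly for $1\le k\le e^{cd}$, for every fixed $c<\infty$.
\end{conj}

The second is suggested by Table~\ref{Table1}, according to which the heaviest tail occurs at a finite value of $(\ln n)/d$.

\begin{conj}
There is $\beta_0\in(\frac12,\infty)$ such that $\kappa(\cdot)$ is strictly decreasing on $[\frac12,\beta_0]$ and strictly increasing on $[\beta_0,\infty]$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{BR}
R.~R. Bahadur and R.~Ranga Rao.
On deviations of the sample mean.
\emph{Ann. Math. Statist.} 31:1015--1027, 1960.

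\bibitem{BHJ}
A.~D. Barbour, L.~Holst, and S.~Janson.
\emph{Poisson Approximation}.
Oxford University Press, 1992.

\bibitem{BS}
O.~Barndorff-Nielsen and M.~Sobel.
On the distribution of the number of admissible points in a vector random sample.
\emph{Theory Probab. Appl.} 11:249--269, 1966.

\bibitem{Bender}
E.~A. Bender.
Central and local limit theorems applied to asymptotic enumeration.
\emph{J. Combin. Theory Ser. A} 15:91--111, 1973.

\bibitem{BIJM}
C.~Bhattacharjee, A.~Ilienko, B.~Jin, and I.~Molchanov.
From Gaussian to stable and back: Non-Pareto points in growing dimension.
arXiv:2611.01096, 2026.

\bibitem{BM}
C.~Bhattacharjee and I.~Molchanov.
Gaussian approximation for sums of region-stabilizing scores.
\emph{Electron. J. Probab.} 27, 2022.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem{CS}
M.~Cule and R.~Samworth.
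Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density.
\emph{Electron. J. Stat.} 4:254--270, 2010.

\bibitem{Fill21}
J.~A. Fill.
Breaking bivariate records.
\emph{Combin. Probab. Comput.} 30:105--123, 2021. arXiv:1901.08232.

\bibitem{Fill23}
J.~A. Fill.
Breaking multivariate records.
\emph{Electron. J. Probab.} 28, article 78, 2023.

\bibitem{FN}
J.~A. Fill and D.~Q. Naiman.
Generating Pareto records.
arXiv:1901.05621, 2019.

\bibitem{Hwang}
H.-K. Hwang.
Phase changes in random recursive structures and algorithms.
In \emph{Probability, Finance and Insurance}. World Scientific, 2004.

\bibitem{IJ}
A.~Ilienko and B.~Jin.
Pareto points in growing dimensions.
arXiv:2603.18698, 2026.

\bibitem{JZ}
R.~Jacobovic and O.~Zuk.
A phase transition for the probability of being a maximum among random vectors with general iid coordinates.
\emph{Statist. Probab. Lett.} 199, 2023.

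\bibitem{KS}
A.~K.~H. Kim and R.~J. Samworth.
Global rates of convergence in log-concave density estimation.
\emph{Ann. Statist.} 44:2756--2779, 2016.

\bibitem{Prekopa}
A.~Pr\'ekopa.
On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} 34:335--343, 1973.

\bibitem{Sibuya}
M.~Sibuya.
Generalized hypergeometric, digamma and trigamma distributions.
\emph{Ann. Inst. Statist. Math.} 31:373--390, 1979.

\end{thebibliography}

\end{document}
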